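# Study of $s$-channel Charged Higgs Production without Signal or Background Parameterisations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The measurement of the charged Higgs mass and $\tan\beta$ from the transverse mass in $q\bar q'\to H^\pm\to\tau^\pm\nu$ is investigated with no fitted shape for the signal or the background. For $\tau\to\pi\nu$ the signal distribution is found in closed form at any recoil, and every $W$-mediated background is shown to be convex after an explicit event weighting. Estimators of both parameters are constructed that are valid for all such backgrounds, together with lower bounds on the attainable errors. With ideal resolution the mass estimator is asymptotically optimal, and an unknown background costs at most a factor of three in luminosity.

## Introduction

Every model with a second Higgs doublet contains a charged scalar $H^\pm$. At the LHC it can be formed in the $s$-channel and observed through a hadronic $\tau$-jet $j$:

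$$q\bar q'\to H^\pm\to\tau^\pm\nu,\qquad \tau\to j\,\nu .$$

Searches in associated production have excluded much of the large-$\tan\beta$ region of the MSSM [1]. The $s$-channel process remains of interest in the general two-doublet model, where the $cb$ coupling can be large [2].

Slabospitsky [3] proposed to measure the mass $M\equiv M_H$ and $\tan\beta$ by a fit of the transverse mass $m\equiv M_\top(j,E_{\rm mis})$. His signal curve is a zero-recoil Jacobian peak folded with a three-parameter fragmentation function. His background curve is a four-parameter exponential. Both shapes are tuned on simulated events and then frozen, so any error in them passes into the result. Other studies of this decay also take the shapes from simulation [2, 4]. The weight-function and energy-peak methods [5] remove the dependence on signal production, but they need the background to be modelled or subtracted.

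Here we show that neither parameterisation is needed. With $L$ the integrated luminosity, we find the following.

1. For $\tau\to\pi\nu$, the signal at any recoil is given by formula (4), which has no parameter other than $M$.
2. With the weight (7), the pion spectrum of any source of left-handed $\tau$-leptons is convex. This gives a discovery test that is valid at any $L$.
3. The observed spectrum is a square-root edge plus a function of bounded slope, eq. (10). The edge determines $M$ and the cross section uniquely.
4. Explicit estimators have errors of order $L^{-1/2}+\epsilon^{3/2}$ for $M$ and $L^{-1/6}+\epsilon^{1/2}$ for $\tan\beta$. Here $\epsilon$ bounds an otherwise unknown spread of the edge due to width and resolution. None of these powers can be improved.
5. For $\epsilon=0$ the mass error falls as $(L\ln L)^{-1/2}$, with the optimal constant (17).

The rate $(L\ln L)^{-1/2}$ is known for a square-root singularity in a fully specified Poisson intensity [6]. For a related white-noise problem with an unknown smooth component, Ref. [7] gives an upper bound of order $L^{-1/2}$ and a lower bound of order $(L\ln L)^{-1/2}$. A smoothness-dependent optimal constant, similar in origin to ours, occurs in Wicksell's problem [8].

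All our results are analytic. We treat the $\tau$ decay as collinear and neglect the jet mass and QED radiation. The jet then carries a fraction $z$ of the $\tau$ momentum, with a density $D_\pm(z)$ that depends only on the helicity. The sign $+$ refers to $H^\pm$ decays (right-handed $\tau^-$) and the sign $-$ to $W^\pm$ decays. For the pion mode, with branching fraction $\mathcal B$, one has [9]

$$D_+(z)=2\mathcal B z,\qquad D_-(z)=2\mathcal B(1-z),\qquad 0\le z\le1. \tag{1}$$

We write $x_+=\max(x,0)$ and use $C$ for constants.

## 1. Signal event distribution

Let $\vec p$ be the transverse momentum of the jet, and let $\vec q=\vec p+\vec E_{\rm mis}$ be the recoil. The recoil does not depend on $z$. Put

$$S=p+E_{\rm mis},\qquad m^2=S^2-q^2,\qquad S_H=\sqrt{M^2+q^2}.$$

A scalar decays isotropically, so what follows is unaffected by QCD corrections to its production. In the $H^\pm$ rest frame the pion has energy $E=zM/2$. By (1), its distribution per decay is

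$$dN=2z\,dz\,\frac{d\Omega}{4\pi}=\frac{2}{\pi M^2}\,\theta(M^2-2p_\pi\!\cdot\!P)\,\frac{d^3p_\pi}{E},$$

where $P$ is the $H^\pm$ four-momentum. The pion is thus uniform in invariant phase space.

In the laboratory, $d^3p_\pi/E=d^2p\,d\eta$ and $p_\pi\!\cdot\!P=pS_H\cosh(\eta-Y)-\vec p\cdot\vec q$, where $Y$ is the $H^\pm$ rapidity. Therefore

$$dN=\frac{2}{\pi M^2}\,\theta(\Delta-|\eta-Y|)\,d^2p\,d\eta,\qquad \cosh\Delta=\frac{M^2+2\vec p\cdot\vec q}{2pS_H}. \tag{2}$$

Curves of constant $m$ are ellipses with foci $0$ and $\vec q$. In elliptic coordinates, with $c=q\cos v$,

$$p=\frac{S+c}{2},\qquad 2\vec p\cdot\vec q=2Sp-m^2,\qquad d^2p=\frac{S^2-c^2}{4S}\,dm\,dv .$$

Substitution in (2) gives

$$\cosh\Delta(c)=\frac{S_H^2+Sc}{S_H(S+c)},\qquad \sinh\Delta(c)=\frac{\sqrt{(S_H^2-S^2)(S_H^2-c^2)}}{S_H(S+c)} .$$

The addition formula for $\cosh$ then yields

$$\cosh^2\frac{\Delta(c)+\Delta(-c)}{2}=\frac{S_H^2-c^2}{S^2-c^2}. \tag{3}$$

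The integral over $\eta$ gives $2\Delta$. The area element is even in $c$, so only the combination (3) survives the integral over $v$. For $m\le M$ and any recoil we obtain

$$\boxed{\ \frac{dN}{dm}=\frac{4}{\pi M^2S}\int_0^{\pi/2}\!dv\,(m^2+q^2\sin^2v)\,{\rm arccosh}\sqrt{\frac{M^2+q^2\sin^2v}{m^2+q^2\sin^2v}}\ } \tag{4}$$

At $q=0$ this is $(2m/M^2)\,{\rm arccosh}(M/m)$.

Near $m=M$ we use ${\rm arccosh}\sqrt{1+y}\simeq\sqrt y$ and find

$$\frac{dN}{dm}\simeq\frac{2\sqrt2\,\kappa(q)}{M^{3/2}}\sqrt{M-m},\qquad \kappa(q)=\frac2\pi\int_0^{\pi/2}\!dv\,\sqrt{1-\frac{q^2\cos^2v}{S_H^2}} . \tag{5}$$

The elliptic integral $\kappa=1-q^2/4S_H^2-\dots$ always lies between $2/\pi$ and 1. For $q\le30$ GeV and $M\ge200$ GeV it exceeds $0.994$.

## 2. Signal/background separation

We select events with:

- one $\tau$-jet with $|\eta|\le\eta_0$, and $p,\,E_{\rm mis}\ge E_0$;
- recoil $q\le q_0$;
- any further condition on the rest of the event, such as a jet veto or a $b$-tag;
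- $m\ge m_1\equiv2\sqrt{E_0^2+E_0q_0}$.

Both $p$ and $E_{\rm mis}$ are at least $(S-q)/2$, so the last cut makes the thresholds $E_0$ automatic. For $E_0=50$ GeV and $q_0=30$ GeV one has $m_1\approx126.5$ GeV.

The background is taken to be an **arbitrary** source of left-handed $\tau$-leptons with a finite cross section. This includes real and virtual $W$-bosons and top decays, for any parton densities and to any order in QCD.

Let $k$ be the transverse momentum of the $\tau$, and let $\phi$ be the angle between $\vec p$ and $\vec q$. Let $d\nu$ be the cross section in $(k,q,\phi)$ after the cuts that do not involve $z$. At fixed $q$ and $\phi$, solving $S=p+|\vec q-\vec p|$ gives

$$p=\frac{S+q\cos\phi}{2}-\frac{q^2\sin^2\phi}{2(S-q\cos\phi)} . \tag{6}$$

Thus $p$ is an increasing **concave** function of $S$. Also $dS/dp=2\sin^2(\Delta\phi/2)$, where $\Delta\phi$ is the angle between the jet and the missing momentum. Primes will denote derivatives with respect to $m$. In the selected region $p'$ and $p''$ are uniformly bounded, because $S-q\ge2E_0$.

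Give each event the weight

$$w=\Big(\frac Sm\Big)^{3/2}\sin^2\frac{\Delta\phi}{2}=\frac{\omega}{2p'},\qquad \omega=\sqrt{S/m}. \tag{7}$$

It equals 1 at zero recoil and never exceeds $w_0=(1+q_0^2/m_1^2)^{3/4}$. The unweighted background spectrum, and the weighted one in the pion channel, are

$$F_B(m)=\int d\nu\,\frac{p'}{k}D_-\Big(\frac pk\Big),\qquad F_B^w(m)=\mathcal B\int\frac{d\nu}{k^2}\,\omega(m)\,[k-p(m)]_+ . \tag{8}$$

Where $p<k$ we have

$$[\omega(k-p)]''=\omega''(k-p)-\frac{(\omega^2p')'}{\omega}.$$

The first term is non-negative, since $\ln\omega=\frac14\ln(1+q^2/m^2)$ is convex. The second contribution is non-negative as well, since $\omega^2p'=dp/dS$ is non-increasing by (6). At $p=k$ the slope jumps upward to zero. Each integrand in (8) is therefore convex, and we conclude:

> **In the pion channel, $F_B^w(m)$ is convex on $m\ge m_1$ for every left-handed background and every recoil distribution.**

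This property survives a wide class of detector effects. Let the measured jet momentum be $\xi\vec p$, and let the measured recoil be an arbitrary random vector, with both $\xi$ and this vector independent of $z$. The derivation applies unchanged to the measured quantities, with $k\to\xi k$. Neither the jet resolution nor the recoil resolution has to be known.

The background class cannot be narrowed without information on the $\tau$ spectrum. At $q=0$, eq. (8) reads

$$F_B(m)=\int (x-m)_+\,d\lambda(x),\qquad x=2k,\quad d\lambda=2\mathcal B\,d\nu/x^2. \tag{9}$$

This is the standard representation of a decreasing convex function [10].

We shall need one consequence. Let $G$ vanish above some point, and let $G''$ be a measure of finite total variation $\|G''\|$. Then $G(m)=\int(x-m)_+G''(dx)$. Splitting $G''$ into its positive and negative parts shows that $G$ is a **difference of two backgrounds**. Their cross sections, values and slopes are at most $C\|G''\|$.

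## 3. Form of the $M_\top$-distribution

We now allow any hadronic mode, and any cut on the sharing of energy inside the jet, such as the leading-track cut of [3, 11]. We assume only that the resulting $D_\pm$ are Lipschitz (of bounded slope) on $[0,1]$ and that $D_+(1)>0$. For the signal, we assume that the density $\rho_q(Y)$ of the rapidity at fixed recoil is bounded by some $\rho_{\max}$.

Write $D_\pm(z)=D_\pm(1)\,z+R_\pm(z)$. The functions $R_\pm$ vanish at $z=1$, so they stay Lipschitz when continued by zero. They contribute terms $\int d\nu\,(p'/k)R_\pm(p/k)$ to the spectrum. Only $k\ge E_0$ enters, and $p',p''$ are bounded, so these terms are bounded and Lipschitz in $m$.

**Background.** The remaining term is

$$D_-(1)\int d\nu\,\frac{pp'}{k^2}\,\theta(m_{\tau\nu}-m),$$

where $m_{\tau\nu}$ is the value of $m$ at $p=k$. For pions this term is absent, since $D_-(1)=0$. For other modes it is Lipschitz provided that $m_{\tau\nu}$ has a bounded density above $m_1$, which we then assume. This holds for the Drell–Yan continuum above the $W$ peak.

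**Signal.** The remaining term is $D_+(1)/2$ times the distribution (2). With the cut on $\eta$, at fixed recoil, that distribution gives

$$\frac{dN}{dm}=\frac{2}{\pi M^2}\int d\phi\;pp'\,W_q(\Delta).$$

Here $W_q(\Delta)$ is the length of $[Y-\Delta,Y+\Delta]\cap[-\eta_0,\eta_0]$, averaged over $Y$. Let $P_q$ be the probability that $|Y|\le\eta_0$. Then $W_q(0)=0$ and

$$\Big|\frac{dW_q}{d\Delta}-2P_q\Big|=\Big|\int dY\rho_q(Y)\sum_\pm\big[\theta(\eta_0-|Y\pm\Delta|)-\theta(\eta_0-|Y|)\big]\Big|\le2\rho_{\max}\Delta .$$

By (2) and (6), $\cosh\Delta$ is a smooth function of $m$ with non-zero derivative, and it equals 1 at $m=M$. Hence $\Delta$ is $\sqrt{M-m}$ times a smooth function, and $\Delta\Delta'$ is bounded. It follows that $W_q-2P_q\Delta$ is Lipschitz in $m$ and vanishes at $M$. The term $2P_q\Delta$ gives $P_q$ times the edge (5), plus a Lipschitz remainder.

The observed, unweighted spectrum of signal plus background is therefore

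$$\boxed{\ F(m)=A\sqrt{(M-m)_+}+g(m),\qquad A=\frac{\sqrt2\,D_+(1)}{M^{3/2}}\,\sigma_c\,\langle\kappa\rangle\ } \tag{10}$$

with $g$ bounded and Lipschitz on $m\ge m_1$. Here $\sigma_c$ is the cross section for $H^\pm\to\tau\nu$ with $|Y|\le\eta_0$, after the cuts on the recoil and the rest of the event. The average of $\kappa$ is taken over these events.

The decomposition (10) is unique. The mass is the only point at which $F$ fails to be Lipschitz, and

$$A=\lim_{u\downarrow0}\frac{F(M-u)-F(M)}{\sqrt u}.$$

The fragmentation function enters only through the number $D_+(1)$, which is not needed for the mass.

A finite width superposes edges at different positions $M'$. So does the detector response of Section 2, since for each value of the measurement errors the spectrum still ends in a square root. We describe both effects by

$$F(m)=A\int d\Pi(M')\sqrt{(M'-m)_+}+g(m). \tag{11}$$

The probability distribution $\Pi$ is unknown. We assume that its mean is $M$, which requires a calibrated mass scale, and that it is confined to $|M'-M|\le\epsilon$.

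## 4. Signal visibility and measurement of charged Higgs parameters

The selected events form a Poisson process in $m$ with intensity $LF(m)$. Masses and luminosity are expressed in fixed units.

### 4.1 Visibility

Take three adjacent bins of width $h$, and let $\zeta(m)$ equal $-1,2,-1$ in them and zero elsewhere. For $0<\lambda<1$ form, in the pion channel,

$$U=\prod_{\rm events}\Big(1+\frac{\lambda\,w_i\,\zeta(m_i)}{2w_0}\Big),\qquad \langle U\rangle=\exp\Big(\frac{\lambda L}{2w_0}\int\zeta F^w dm\Big).$$

The second formula is the generating functional of a Poisson process. Without a signal, convexity gives $\int\zeta F^w\le0$. Markov's inequality then yields

$${\rm Prob}(U\ge1/\alpha)\le\alpha \tag{12}$$

for every luminosity and every left-handed background. The same bound holds for any fixed weighted average of such products over bins and values of $\lambda$ (an "e-value" [12]). A mass scan is thus included.

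With a narrow signal, $F^w$ has the form (10) with some $A^w>0$; one only replaces $p'$ by $\omega/2$ in Section 3. For bins ending at $M$,

$$\int\zeta F^w dm=\tfrac23\big(3\cdot2^{3/2}-3^{3/2}-3\big)A^wh^{3/2}+O(h^2)\approx0.19\,A^wh^{3/2}+O(h^2).$$

This is positive for small $h$. For small $\lambda$, $\ln U$ then grows linearly with $L$. A scan over a dense set of bins and values of $\lambda$ therefore detects any narrow signal eventually.

### 4.2 Estimators

We consider all spectra (11) with $A_0\le A\le A_1$, $m_1<M_1\le M\le M_2$, $F\le F_{\max}$ and $|g'|\le K$. The spread $\epsilon$ is taken below a small constant that depends on these bounds. The symbol $O_P$ denotes a bound in probability, uniform over this class. The procedure uses only $A_0$, the mass range and $\epsilon$.

**Coarse position.** Set aside a random fraction $1/\ln L$ of the events, with luminosity $L_1=L/\ln L$. Bin them with width

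$$h=\max(\epsilon,\ L^{-1/2}\ln^2L).$$

Let $\mu$ be the largest bin boundary below $M_2$ at which the left count exceeds the right count by at least $A_0L_1h^{3/2}/10$. If there is none, put $\mu=M_1$.

At a boundary $\mu_0$, the mean difference of the counts divided by $L_1$ is

$$A\int d\Pi(M')\int_{M'-\mu_0}^{M'-\mu_0+h}\Big[\sqrt{y_+}-\sqrt{(y-h)_+}\Big]dy+O(Kh^2).$$

The first term vanishes for $\mu_0\ge M+2h$. For the boundary in $(M-2h,M-h]$ it is at least $Ah^{3/2}/5$. Indeed, there $0\le M'-\mu_0\le3h$, and the bracket is at least $\sqrt h/4$ for $h/16\le y\le4h$.

The second term is below $A_0h^{3/2}/20$ for small $h$. By Bernstein's inequality, a fluctuation of that size has probability at most $2e^{-L_1h^2/C}\le2e^{-\ln^3L/C}$. There are at most $C\sqrt L$ boundaries. Hence $|\mu-M|\le2h$ with probability tending to one, and we condition on this from now on.

**Exact weights.** For a smooth function $\Phi$ of compact support, define the Abel transform

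$$\psi[\Phi](x)=\frac2\pi\int_{-\infty}^x\frac{\Phi''(y)\,dy}{\sqrt{x-y}} .$$

It is bounded and vanishes to the left of the support of $\Phi$. Two integrations by parts show that it falls as $x^{-5/2}$ and that its primitive falls as $x^{-3/2}$. Since $\int_y^{x'}\sqrt{(x'-x)/(x-y)}\,dx=\frac\pi2(x'-y)$, we have

$$\int\psi[\Phi]\,dx=0,\qquad \int\psi[\Phi](x)\sqrt{(x'-x)_+}\,dx=\Phi(x'). \tag{13}$$

Fix a smooth even function $\chi$ that equals 1 on $[-1,1]$ and vanishes outside $[-2,2]$. Put

$$a=3h,\qquad b=\max(e\,a,\ L^{-1/3}),\qquad \Lambda=\ln(b/a)\ge1,$$

$$\Phi_0(x)=\chi(x/b),\qquad \Phi_1(x)=\frac x\Lambda\int_a^b\chi(x/s)\frac{ds}{s},\qquad \psi_j=\psi[\Phi_j].$$

From the remaining events, with luminosity $L_2=L-L_1$, form

$$T_j=\frac1{L_2}\sum_i\psi_j(m_i-\mu),\qquad \boxed{\ \hat A=T_0,\qquad \hat M=\mu+\frac{T_1}{T_0}\ } \tag{14}$$

In the MSSM at large $\tan\beta$ one has $\sigma_c\propto\tan^2\beta$ [3]. With $A_{\rm th}$ the prediction (10), this gives

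$$\widehat{\tan\beta}=50\sqrt{\hat A\,/\,A_{\rm th}(\hat M,\tan\beta=50)} .$$

### 4.3 Errors

On the support of $\Pi$ we have $|M'-\mu|\le a$, where $\Phi_0=1$ and $\Phi_1(x)=x$. By (13),

$$\langle T_0\rangle=A+r_0,\qquad \langle T_1\rangle=A(M-\mu)+r_1,\qquad |r_j|\le K\int|x\,\psi_j|\,dx .$$

The shape of $\Pi$ has dropped out exactly. With $\Theta(t)=t\chi(t)$, rescaling gives

$$\psi_0(x)=b^{-3/2}\psi[\chi](x/b),\qquad \psi_1(x)=\frac1\Lambda\int_a^bs^{-1/2}\,\psi[\Theta](x/s)\,\frac{ds}s . \tag{15}$$

Therefore $|r_0|\le Cb^{1/2}$ and $|r_1|\le Cb^{3/2}/\Lambda$.

The variances are $L_2^{-1}\int\psi_j^2F$, and (15) gives $\int\psi_0^2=C/b^2$. For $\psi_1$ we use Fourier transforms.

The kernel $x_+^{-1/2}$ has a transform of squared modulus $\pi/|t|$. The transform of $\Phi_1'$ is $[J(bt)-J(at)]/(\Lambda t)$, where $J(y)$ is the integral from 0 to $y$ of the transform of $\Theta'$. Here $J(y)=O(y)$ at small $y$. At large $y$, $J(y)=\pi+O(1/y)$, because $\Theta'$ is even and $\Theta'(0)=1$. Plancherel's theorem gives

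$$\int\psi_1^2\,dx=\frac{4}{\pi^2\Lambda^2}\int_0^\infty[J(bt)-J(at)]^2\frac{dt}t=\frac4\Lambda+O(\Lambda^{-2}),$$

where the leading term comes from $1/b<t<1/a$.

Since $b\ge L^{-1/3}$, we obtain $T_0-A=O_P(b^{1/2})$. In particular, $T_0\ge A_0/4$ with probability tending to one. Now write

$$\hat M-M=\frac{[T_1-A(M-\mu)]-(M-\mu)(T_0-A)}{T_0}.$$

The second term in the numerator is $O_P(ab^{1/2})$, and $ab^{1/2}=e^{-\Lambda}b^{3/2}\le b^{3/2}/\Lambda$. Hence $\hat M-M=O_P\big((L\Lambda)^{-1/2}+b^{3/2}/\Lambda\big)$. With $b\le C(L^{-1/3}+\epsilon)$ we arrive at

$$\boxed{\ \hat M-M=O_P\big(L^{-1/2}+\epsilon^{3/2}\big),\qquad \hat A-A=O_P\big(L^{-1/6}+\epsilon^{1/2}\big)\ } \tag{16}$$

The second bound also applies to the relative error of $\tan\beta$, apart from the theoretical uncertainty of $A_{\rm th}$.

Now let $\epsilon\le L^{-1/2}$, and let $B=g(M)$, the background level at the edge, be bounded away from zero. For large $L$ we have $b=L^{-1/3}$ and $\Lambda=(\frac16+o(1))\ln L$. The term $b^{3/2}/\Lambda$ is then negligible beside $(L\Lambda)^{-1/2}$.

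Further, $|F(\mu+x)-B|\le C(|x|+a)^{1/2}$. Minkowski's inequality applied to (15) gives $\int|x|^{1/2}\psi_1^2\le Cb^{1/2}/\Lambda^2$. The variance of $T_1$ is therefore $(4B+o(1))/(L\Lambda)$.

A single event changes $T_1$ by at most $C/(\Lambda L\sqrt a)$. This is negligible beside the standard deviation, since $aL\to\infty$, so Lindeberg's condition holds. Uniformly over the class, $(\hat M-M)/\Sigma_L$ tends to a standard normal variable, where

$$\boxed{\ \Sigma_L^2=\frac{24\,B}{A^2\,L\ln L}\ } \tag{17}$$

### 4.4 No method does better

It is enough to exhibit pairs of configurations that the data cannot tell apart. Take the pion channel with $q=0$. Let $\rho(Y)$ be flat over a range wide enough that $W_q\propto\Delta$, and let the background be uniform in $\eta$ and azimuth. Then $m$ is the only informative observable. By (4), the signal is

$$s_M(m)=\frac{A\,m}{\sqrt{2M}}\,{\rm arccosh}\frac Mm .$$

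Fix $A$, $M$ and a background $F_0$ with $F_0(M)=B>0$, such that the bounds of Section 4.2 hold strictly.

Let $G=s_+-s_-$ be the difference of two signals. Define $G_r$ to equal $G$ below $M-r$, to go linearly to zero on $[M-r,M]$, and to vanish above $M$. By (9), $G_r=V_--V_+$, where $V_\pm$ are left-handed backgrounds. The spectra

$$F_\pm=s_\pm+V_\pm+F_0$$

differ only by $G-G_r$. They stay in the class if $\|G_r''\|$ is small.

We use Le Cam's two-point argument [13]. Suppose that $\sup|F_+-F_-|\to0$, that $F_\pm$ are bounded below where they differ, and that

$$L\int\frac{(F_+-F_-)^2}{F_-}\,dm\to d^2 .$$

The Poisson log-likelihood ratio is then asymptotically normal, with mean $\pm d^2/2$ and variance $d^2$. By the Neyman–Pearson lemma, any test has probability at least $Q(d/2)-o(1)$ of erring under one of the two hypotheses. Here $Q$ is the Gaussian upper tail.

**Mass.** For $t>0$, take the masses $M\pm t\Sigma_L$ with the same $A$. Put $\delta=2t\Sigma_L$ and $r=\delta^{2/3}\ln L$. For $u=M-m\ge\delta$,

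$$G=\frac{A\delta}{2\sqrt u}\Big[1+O\Big(\frac\delta u+u\Big)\Big],\qquad |G^{(j)}|\le C\delta\,u^{-1/2-j}\quad(j=1,2).$$

For $u<\delta$ we have $|G|\le C\sqrt\delta$, and $G=0$ for $u<-\delta/2$. Thus $\|G_r''\|\le C\delta r^{-3/2}\to0$, and

$$\int(G-G_r)^2dm=\frac{A^2\delta^2}{4}\Big[\ln\frac r\delta+O(1)\Big]=\frac{A^2\delta^2\ln L}{24}\,(1+o(1)).$$

On the support of $G-G_r$ we have $F_-\to B$, so $d=2t$.

Apply this to the test that compares an estimator with the midpoint $M$. Every estimator must, in one of the two configurations, miss the true mass on a given side by at least $t\Sigma_L$ with probability at least $Q(t)-o(1)$. The estimator (14) attains this bound for every $t$. **The constant 24 in (17) is therefore optimal.**

If the background is known exactly, the same calculation applies without $V_\pm$. The logarithm becomes $\ln(1/\delta)\simeq\frac12\ln L$, and 24 is replaced by 8. Perfect knowledge of the background can thus gain asymptotically at most a factor of three in luminosity.

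**Amplitude.** Take equal masses, the amplitudes $A(1\pm\gamma)$, and $r=L^{-1/3}$. Then

$$\|G_r''\|\le C\gamma r^{-1/2},\qquad L\int(G-G_r)^2dm\le CL\gamma^2r^2 .$$

Both are small if $\gamma$ is a small multiple of $L^{-1/6}$. This rate cannot be improved.

**Spread of the edge.** Average $s_M$ over a smooth line shape of width $\epsilon$. The result $s$ vanishes above $M+\epsilon$ and obeys

$$|s''|\le C(\epsilon+|u|)^{-3/2},\qquad |\partial_Ms''|\le C(\epsilon+|u|)^{-5/2}.$$

A mass shift $\delta$ therefore gives $\|G''\|\le C\delta\epsilon^{-3/2}$, and a relative change $\gamma$ of the amplitude gives $\|G''\|\le C\gamma\epsilon^{-1/2}$. If $\delta$ is a small multiple of $\epsilon^{3/2}$, or $\gamma$ a small multiple of $\epsilon^{1/2}$, the whole of $G$ is absorbed by the backgrounds and $F_+=F_-$. Both $\epsilon$-terms in (16) are unavoidable.

## 5. Conclusion

The charged Higgs mass and $\tan\beta$ can be determined from the transverse mass in $s$-channel production without the two fitted shapes of Ref. [3]. In the pion channel the signal is known exactly at any recoil, and no assumption on the spectrum of the $W$-mediated background is required. The estimators extend to other hadronic modes when the background has a bounded density in $m_{\tau\nu}$. The powers in their errors are optimal, as is the constant in the mass error for ideal resolution.

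These results have limits. Equations (16) and (17) are asymptotic, and the windows in Section 4.2 were chosen for the proof. At LHC statistics the logarithm in (17) brings little gain. We have not simulated a detector and claim no larger discovery region at a given luminosity.

The convexity test does not cover misidentified jets or $Z\to\tau\tau$ events with a lost lepton. The estimators tolerate these if their spectra have bounded slope. The conversion of $A$ into $\tan\beta$ still needs a theoretical cross section.

A template fit with correct shapes remains more precise for $\tan\beta$ and has no error floor from $\epsilon$. Section 4.4 shows that this extra precision comes from the assumed background shape, whereas the $L^{-1/2}$ precision on the mass of a sharp edge does not depend on it.
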